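\documentclass[11pt]{article}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\IH}{I\!H}

\title{Tangent geometry and boundedness\\ of smooth $n$-folds in $\PP^{2n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Smooth $n$-folds in $\PP^{2n}$ that are not of general type are conjectured to have bounded degree.
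We approach this conjecture through the Morse inequality on the tangent incidence variety.
We show that, apart from finitely many families, such a threefold $X\subset\PP^6$ lies on a unique irreducible hypersurface $Y$ of degree at most $18$.
This hypersurface is singular along a curve in $X$, and $\deg Y\le7$ unless it is singular along a surface in $X$.
In every dimension, we prove that a smooth $n$-fold $X$ in a variety $Y\subset\PP^{2n}$, lying in no hypersurface section of $Y$ of small degree, (1) has big cotangent bundle if $Y$ is a hypersurface of degree at least $2n+2$ that is not singular along a divisor of $X$, and (2) is of general type if $X\cap\Sing Y$ is finite, whatever its codimension in $Y$.
The conjecture itself remains open.
\end{abstract}

\tableofcontents

\section{Introduction}

A smooth $n$-fold can always be embedded in $\PP^{2n+1}$, but an embedding in $\PP^{2n}$ imposes a relation between its degree and its Chern numbers.
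This paper concerns the positivity that this relation forces on the cotangent and canonical bundles.

All varieties are irreducible and defined over $\CC$.
Let $X\subset\PP^{2n}$ be a smooth projective variety of dimension $n\ge2$ and degree $d$, and let $H$ be its hyperplane class.

\vspace{1mm}

\noindent{\bf The boundedness conjecture.}
It is expected that $d$ is bounded in terms of $n$ if $X$ is not of general type (see the introductions of \cite{AT,KK}).
Ellingsrud--Peskine \cite{EP} proved this for surfaces in $\PP^4$, Braun--Ottaviani--Schneider--Schreyer \cite{BOSS} for threefolds in $\PP^5$, and Schneider \cite{Sch} for $n$-folds in $\PP^{2n-2}$.
The first open case is that of threefolds in $\PP^6$.
There boundedness is known if a general hyperplane section is ruled \cite{Sab}, for subcanonical threefolds (see \cite{AT}), and for rationally connected threefolds under extra assumptions \cite{AT}.
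For Calabi--Yau threefolds in $\PP^6$, Kanazawa \cite{Kan} recently obtained $d\le34$.

\vspace{1mm}

\noindent{\bf The Morse inequality.}
Kanazawa estimates the volume of a perturbed tautological class on the tangent incidence variety $\PP(J^1(H)^*)$ from both sides.
His upper estimate needs $K_X=0$.
His lower estimate, the algebraic Morse inequality, applies to every $X$, and it is our starting point.
Put
\[
 \tau_i=\int_Xc_i\bigl(N_{X/\PP^{2n}}(-H)\bigr)H^{n-i},
\]
so that $\tau_n$ counts the tangent spaces through a general point of $\PP^{2n}$.
We observe (Theorem~\ref{thm:criterion}) that
\begin{equation}\label{eq:intro}
 \tau_n>2n\,\tau_{n-1}\quad\Longrightarrow\quad\Omega_X^1\text{ is big}.
\end{equation}
For complete intersections, the Morse inequality has been used to produce symmetric differentials by Brotbek \cite{Bro}, among others.

\vspace{1mm}

\noindent{\bf Hypersurfaces.}
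For a subvariety $Y\subseteq\PP^{2n}$ with $X\subsetneq Y$, let $k(X,Y)$ be the least degree of a form that vanishes on $X$ but not on $Y$.
Suppose that $Y$ is a hypersurface of degree $s$ and that $k(X,Y)$ is large in terms of $n$ and $s$.
We verify the hypothesis of \eqref{eq:intro} in two situations:
when $s\ge2n+2$ and $\Sing Y$ contains no divisor of $X$ (Theorem~\ref{thm:hyp}),
and when $n=3$ and $s\ge19$, with no condition on the singularities (Theorem~\ref{thm:nineteen}).

\vspace{1mm}

\noindent{\bf Arbitrary codimension.}
For $Y$ of any dimension and degree, we prove that $X$ is of general type if $k(X,Y)$ is large and $X\cap\Sing Y$ is finite (Theorem~\ref{thm:barth}).
The argument adapts the proof of Barth's theorem \cite{Bar} by the hard Lefschetz theorem, and it also treats divisors in an arbitrary $Y$.
Earlier results of this kind, for $X$ of codimension at most $2$ in $Y$ and under assumptions on $Y$, are due to Ciliberto--Di Gennaro \cite{CD} and Beorchia--Ciliberto--Di Gennaro \cite{BCD}; see also \cite{EFG,FO}.
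As in those papers, the strategy of descending through varieties of bounded degree comes from \cite{EP}.

\vspace{1mm}

\noindent{\bf Threefolds in $\PP^6$.}
Together these results give the following (Theorem~\ref{thm:P6}).
A smooth threefold $X\subset\PP^6$ of large degree that is not of general type lies on a hypersurface $Y$ such that either
\[
 \deg Y\le7\ \text{ and }\ \dim(X\cap\Sing Y)=1,
\]
or
\[
 \deg Y\le18\ \text{ and }\ \dim(X\cap\Sing Y)=2.
\]
This falls short of the conjecture, since we do not exclude these two cases.
Remark~\ref{rem:open} explains where the method stops.

\section{Tangent incidence and the cotangent bundle}

This section fixes notation and proves \eqref{eq:intro}.
We state the Morse estimate for an arbitrary globally generated bundle, because Section~\ref{sec:barth} applies it to a relative normal bundle.

\subsection{Notation and conventions}

We write $\PP(E)$ for the bundle of lines in $E$, and $E(t)$ for $E\otimes\cO(tH)$.
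The normal bundle of $X$ in $\PP^{2n}$ is denoted by $N$.
The dual of the evaluation map of first jets gives
\begin{equation}\label{eq:jets}
 0\longrightarrow J^1(H)^*\longrightarrow\cO_X^{\oplus(2n+1)}\longrightarrow N(-1)\longrightarrow0.
\end{equation}
Thus $N(-1)$ and
\[
 A:=c_1(N(-1))=K_X+(n+1)H
\]
are globally generated.
Unless $X$ is linear, $A$ is ample, by Zak's theorem that the Gauss map is finite \cite[Section~3.4]{Laz}.
The self-intersection formula reads
\begin{equation}\label{eq:double}
 d^2=\int_Xc_n(N)=\tau_0+\tau_1+\dots+\tau_n.
\end{equation}
We usually omit the integral sign.

We use the Morse inequality in the following form \cite[Theorem~2.2.15]{Laz}: if $P$ and $P'$ are nef $\QQ$-divisors on a projective variety of dimension $m$ and $P^m>mP^{m-1}P'$, then $P-P'$ is big.

\subsection{The Morse estimate}

\begin{theorem}\label{thm:criterion}
If $\tau_n>2n\,\tau_{n-1}$, then $\Omega_X^1$ is big, and $X$ is of general type.
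\end{theorem}

\begin{lemma}\label{lem:morse}
Let $Z$ be a smooth projective variety of dimension $m\ge1$ with an ample divisor $H$, and let $E$ be a globally generated bundle of rank $m$ on $Z$.
Choose a surjection $\cO_Z^{\oplus(2m+1)}\to E$, and let $G^*$ be its kernel.
If $t>0$ is rational and
\[
 c_m(E)>2m\,t\,c_{m-1}(E)H,
\]
then $H^0(Z,\Sym^lG\otimes\cO_Z(-ltH))\ne0$ for some $l>0$ with $lt\in\mathbb Z$, and $c_1(E)-tH$ is big.
\end{lemma}

\begin{proof}
The variety $\PP(G^*)$ has dimension $2m$.
Its tautological class $\xi$ and the pullback $\eta$ of $H$ are nef.
Since $c(G^*)^{-1}=c(E)$, we have $\xi^{2m}=c_m(E)$ and $\xi^{2m-1}\eta=c_{m-1}(E)H$.
Hence $\xi-t\eta$ is big, which gives the first assertion.

The bundle $G\cong\bigwedge^mG^*\otimes\det E$ embeds in a direct sum of copies of $\det E$.
So a multiple of $c_1(E)-tH$ is effective.
The hypothesis still holds for a slightly larger $t$, and the second assertion follows.
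\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Apply Lemma~\ref{lem:morse} to \eqref{eq:jets} with some $t>1$.
The bundle $\Sym^lJ^1(H)\otimes\cO_X(-ltH)$ has a filtration with quotients $\Sym^i\Omega_X^1\otimes\cO_X(-l(t-1)H)$ for $0\le i\le l$.
One of these has a nonzero section, necessarily with $i>0$.
Thus $\Sym^i\Omega_X^1$ contains an ample invertible subsheaf, which means that $\Omega_X^1$ is big.
By Campana--P\u aun \cite[Theorem~7.11]{CP}, $K_X$ is big whenever a tensor power of $\Omega_X^1$ contains a big invertible subsheaf.
\end{proof}

\begin{example}
For a Calabi--Yau threefold in $\PP^6$, the formulas of \cite{Kan} give $\tau_3=d^2-17d+84$ and $\tau_2=12d-84$.
Theorem~\ref{thm:criterion} then yields $d\le81$.
The better bound $d\le34$ of \cite{Kan} uses the semistability of $\Omega_X^1$.
\end{example}

\section{Equations and Chern numbers}

We now show that the lower numbers $\tau_i$ are small compared with $d^2$ when $X$ has few equations of low degree.

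From here on, $Y\subseteq\PP^{2n}$ is a subvariety of degree $s$ containing $X$, and we write
\[
 \dim Y=n+c\quad(c\ge1),\qquad j=n-c,\qquad k=k(X,Y).
\]
Thus $j$ is the codimension of $Y$.
Positive constants $C$ and $\varepsilon$, and the constants implied by $O(\cdot)$, depend only on $n$ and $s$, and may change from line to line.
The phrase ``$k$ is large'' means that $k$ exceeds such a constant.

General cones over $X$ cut it out set-theoretically, so $k\le d$.
Likewise, the cones over $Y$ are hypersurfaces of degree at most $s$ whose differentials span the conormal space at every smooth point of $Y$.
This has two consequences.
First, $N^*_{Y_\reg/\PP^{2n}}(s)$ is generated by forms of degree $s$ vanishing on $Y$.
Second, a Jacobian minor shows that $k\le js$ if $X\subseteq\Sing Y$.
We may therefore assume throughout that $X\not\subseteq\Sing Y$.

\begin{proposition}\label{prop:small}
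For $0\le i<c$, we have $\tau_i=O(d^2/k)$.
\end{proposition}

The proof rests on a theorem of Chardin--Philippon \cite{ChP}; see also Walsh \cite[Section~5]{Wal}.
It states that a variety of codimension $r$ and degree $d$ in $\PP^N$ is an irreducible component of the zero set of $r$ forms, the product of whose degrees is at most $C(N)d$.
We need a generically reduced version, which we obtain by the usual device of adjoining Jacobian minors.

\begin{lemma}\label{lem:equations}
There are forms $R_1,\dots,R_n$ vanishing on $X$, of degrees $a_1,\dots,a_n$ with $a_1\cdots a_n\le Cd$, whose differentials define a generically bijective map
\[
 N\longrightarrow\cO_X(a_1)\oplus\dots\oplus\cO_X(a_n).
\]
\end{lemma}

\begin{proof}
Let $P_1,\dots,P_n$ be forms as in the quoted theorem, of degrees $b_1\le\dots\le b_n$.
We work in an affine chart.
Let $\Lambda$ be the local ring of $\PP^{2n}$ at the generic point of $X$, and let $\mu$ be the length of $\Lambda/(P_1,\dots,P_n)$.
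The refined B\'ezout inequality \cite[Section~12.3]{Ful} gives $\mu d\le b_1\cdots b_n$, so $\mu\le C$.

Suppose that $0\le i<n$ and that $R_1,\dots,R_i$ form part of a regular system of parameters of $\Lambda$.
The ring $\bar\Lambda=\Lambda/(R_1,\dots,R_i)$ is regular of dimension $n-i$; let $\mathfrak m$ be its maximal ideal.
The quotient $\bar\Lambda/(P_{i+2},\dots,P_n)$ has positive dimension, so its reduction modulo $\mathfrak m^{\mu+1}$ has length greater than $\mu$.
Hence one of $P_1,\dots,P_{i+1}$ has order $\nu$ in $\bar\Lambda$ with $1\le\nu\le\mu$.

Consider the derivations that send $g$ to the maximal minors of the Jacobian matrix of $(R_1,\dots,R_i,g)$.
They generate the derivations of $\Lambda$ that kill $R_1,\dots,R_i$, and they act on $\bar\Lambda$.
For an element of positive finite order in $\bar\Lambda$, one of them lowers the order by exactly $1$.
After $\nu-1$ such steps we reach a polynomial $R_{i+1}$ of order $1$ in $\bar\Lambda$, with
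\[
 a_{i+1}\le b_{i+1}+\mu(a_1+\dots+a_i).
\]
By induction $a_i\le Cb_i$ for all $i$, and $R_1,\dots,R_n$ is a regular system of parameters.
\end{proof}

\begin{lemma}\label{lem:chern}
Let $Z$ be a smooth projective variety of dimension $m$ with a very ample divisor $H$.
Let $E$ be a globally generated bundle of rank $r\le n$ with a generically injective map $E\to\bigoplus_{l=1}^r\cO_Z(b_l)$, where $1\le b_1\le\dots\le b_r$.
Then, for $0\le i\le\min\{r,m\}$,
\[
 0\le c_i(E)H^{m-i}\le C\,b_rb_{r-1}\cdots b_{r-i+1}\,H^m.
\]
\end{lemma}

\begin{proof}
The projections to the first $l$ summands define a rational section of the flag bundle of $E$.
On a birational model of $Z$ we therefore have successive quotient bundles $E=E_r\to\dots\to E_1\to E_0=0$, where $E_l$ has rank $l$ and injects as a sheaf into $\cO(b_1)\oplus\dots\oplus\cO(b_l)$.
The class $M_l=c_1(E_l)$ is nef, and $rb_lH-M_l$ and $rb_lH-M_{l-1}$ are effective.

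Now $c_i(E)$ is the $i$-th elementary symmetric function of the classes $M_l-M_{l-1}$.
Expand it into monomials in the $M_l$.
In each monomial, replace the factors one at a time by the corresponding $rb_lH$.
The other factors are nef, so no replacement decreases the intersection number.
This proves the upper bound, and the lower bound follows from global generation.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
Order the forms of Lemma~\ref{lem:equations} so that $a_1\le\dots\le a_n$.
Their differentials are independent at a general point of $X$, which is a smooth point of $Y$.
So at most $j$ of them vanish on $Y$, and $a_{j+1}\ge k$.
Apply Lemma~\ref{lem:chern} to $N(-1)\subset N$.
For $i<c$, the product $a_n\cdots a_{n-i+1}$ omits $a_{j+1}$, and hence is at most $Cd/k$.
\end{proof}

\begin{corollary}\label{cor:initial}
There is a constant $s_0(n)$ with the following property.
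If the least degree $k$ of a hypersurface containing $X$ exceeds $s_0(n)$, then $\Omega_X^1$ and $K_X-\varepsilon kH$ are big.
\end{corollary}

\begin{proof}
Take $Y=\PP^{2n}$.
By Proposition~\ref{prop:small} and \eqref{eq:double}, we have $\tau_{n-1}=O(d^2/k)$ and $\tau_n=d^2-O(d^2/k)$.
Now apply Theorem~\ref{thm:criterion}, and Lemma~\ref{lem:morse} with $E=N(-1)$.
\end{proof}

\section{Subvarieties of a hypersurface}\label{sec:hyp}

In this section $Y=\{f=0\}$ is a hypersurface.
By Proposition~\ref{prop:small} and \eqref{eq:double}, we have
\begin{equation}\label{eq:two}
 \tau_0+\dots+\tau_{n-2}=O(d^2/k),\qquad\tau_n+\tau_{n-1}=d^2+O(d^2/k).
\end{equation}
So Theorem~\ref{thm:criterion} applies once $k$ is large and $\tau_{n-1}/d^2$ is at most a constant less than $1/(2n+1)$.
We estimate this ratio in two ways.

\subsection{Singularities in codimension two}

\begin{theorem}\label{thm:hyp}
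Suppose that $\dim(X\cap\Sing Y)\le n-2$.
Then
\[
 \tau_{n-1}=\frac{d^2}{s}+O(d^2/k).
\]
In particular, if $s\ge2n+2$ and $k$ is large, then $\Omega_X^1$ is big.
\end{theorem}

\begin{proof}
The differential of $f$ is a map $N(-1)\to\cO_X(s-1)$, surjective outside $\Sing Y$.
Resolve its image by a birational morphism $\pi\colon\widetilde X\to X$, and put $E=\pi^*N(-1)$.
We obtain a quotient line bundle of $E$ with nef class $L=(s-1)H-D$, where $D$ is effective and $\pi$-exceptional.
Computing the top Chern class of the kernel gives
\[
 \tau_n=\sum_{i=0}^{n-1}(-1)^{n-1-i}c_i(E)L^{n-i}.
\]
Since $E$ is globally generated, $0\le c_i(E)L^{n-i}\le(s-1)^{n-i}\tau_i$.
Moreover, $c_{n-1}(E)D=0$ by the projection formula.
Hence $\tau_n=(s-1)\tau_{n-1}+O(d^2/k)$, and \eqref{eq:two} gives the result.
\end{proof}

\subsection{Arbitrary singularities in dimension three}

\begin{theorem}\label{thm:nineteen}
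Suppose that $n=3$.
Then
\[
 \tau_2\le\frac{8d^2}{3s}+O(d^2/k).
\]
In particular, if $s\ge19$ and $k$ is large, then $\Omega_X^1$ is big.
\end{theorem}

Let $S\subset Y_S\subset\PP^5$ be a general hyperplane section of $X\subset Y$, and keep the name $f$ for the equation of $Y_S$.
Put $E=N(-1)|_S$, so that $c_1(E)H=\tau_1$ and $c_2(E)=\tau_2$.
The sheaf
\[
 F=\ker\bigl(df\colon E\to\cO_S(s-1)\bigr)
\]
is reflexive, hence locally free of rank $2$.
Outside $\Sing Y_S$, the bundle $F(1)$ is the normal bundle of $S$ in $Y_S$.
Let $\mu_1d\ge\mu_2d$ be the Harder--Narasimhan slopes of $F$ with respect to $H$, repeated if $F$ is semistable.
The image of $df$ is a globally generated subsheaf of $\cO_S(s-1)$, so
\begin{equation}\label{eq:slopes}
 \tau_1-(s-1)d\le(\mu_1+\mu_2)d\le\tau_1.
\end{equation}

\begin{lemma}\label{lem:volume}
Put $\nu_i=\mu_i-(s-2)$.
If $\nu_2>0$, then $s\nu_1\nu_2\le d$.
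\end{lemma}

\begin{proof}
Filter the forms of degree $l$ on $Y_S$ by their order of vanishing at the generic point of $S$.
A form $g$ of order $i$ has a leading term $\operatorname{in}(g)$, which is a rational section of $(\Sym^iF^*)(l-i)$.

We first bound its poles.
Choose coordinates such that $f_0=\partial f/\partial x_0$ does not vanish identically on $S$.
Lift a local section $v$ of $F$ to a vector field $\tilde v$ on the affine cone, with regular coefficients of degree $0$.
The field
\[
 \theta=f_0\tilde v-\tilde v(f)\,\partial/\partial x_0
\]
kills $f$ and equals $f_0\tilde v$ along $S$.
Hence $i!\,f_0^i\operatorname{in}(g)(v^i)=\theta^i(g)|_S$ is regular.
The powers $v^i$ generate $\Sym^iF$.
Therefore the $i$-th graded piece of the filtration embeds in
\[
 H^0\bigl(S,(\Sym^iF^*)(l+i(s-2))\bigr).
\]

Symmetric powers of semistable bundles are semistable in characteristic $0$.
So the Harder--Narasimhan slopes of the last bundle, counted with multiplicity, are $(l-\alpha\nu_1-\beta\nu_2)d$ for $\alpha,\beta\ge0$ with $\alpha+\beta=i$.
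A semistable sheaf on $S$ of rank $\rho$ and slope $\mu d$ has no sections if $\mu<0$.
If $\mu\ge0$, it has at most $\frac12\rho d(\mu+2+\log\rho)^2$ independent sections, by Langer's estimate \cite[Theorem~3.3]{Lan}, which is used in the same way in \cite{Kan}.
Summing over $i$ and letting $l\to\infty$ with $X$ fixed, we obtain
\[
 \frac{s\,l^4}{24}\le\frac d2\sum_{\alpha,\beta\ge0}\max\{l-\alpha\nu_1-\beta\nu_2,0\}^2+o(l^4)
 =\frac{d\,l^4}{24\nu_1\nu_2}+o(l^4).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nineteen}]
On $S$ we have $A=K_S+3H$ and
\[
 \tau_2=A^2-\bigl(c_2(S)+2K_SH+3d\bigr)=\tfrac23A^2+\tfrac13\bigl(K_S^2-3c_2(S)\bigr).
\]
Also $\tau_2\le A^2$, since $E$ is globally generated.
If $S$ is birationally ruled, then $K_S^2\le9$, so $\tau_2=O(\tau_1+d)$ and we are done by \eqref{eq:two}.
Otherwise the Bogomolov--Miyaoka--Yau inequality gives
\begin{equation}\label{eq:BMY}
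 \tau_2\le\tfrac23A^2.
\end{equation}

Put $a=\tau_1/d$ and $b=\min\{a/2,\,a-\mu_1\}$.
We claim that $b\ge0$ and
\begin{equation}\label{eq:claim}
 \tau_2\le\tfrac83\,b(a-b)d.
\end{equation}
If $b=a/2$, this follows from \eqref{eq:BMY} and the Hodge index theorem.

Suppose that $b<a/2$.
Then $F$ is unstable by \eqref{eq:slopes}, and its maximal destabilizing subsheaf $\cO_S(M)$ is saturated in $E$.
The quotient $E/\cO_S(M)$ is torsion-free and globally generated of rank $2$.
Dividing it by a general section gives a globally generated sheaf $\mathcal I_W(B)$, where $W$ is finite and $B=A-M$.
Thus $B$ is nef, $BH=bd\ge0$, and $\operatorname{length}W\le B^2$.
It follows that
\[
 \tau_2=MB+\operatorname{length}W\le AB.
\]
If $A^2\le4b(a-b)d$, then \eqref{eq:claim} follows from \eqref{eq:BMY}.
If not, then $-(A-aH)^2<(a-2b)^2d$.
Since $-(B-bH)^2\le b^2d$, the Hodge index theorem gives
\[
 AB\le abd+(a-2b)bd=2b(a-b)d.
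\]
This proves \eqref{eq:claim}.

By \eqref{eq:slopes}, we have $a-b=\nu_1+O(1)$ and $b=\nu_2+O(1)$.
If $\nu_2\le0$, then $b(a-b)=O(a)$.
If $\nu_2>0$, then $b(a-b)\le d/s+O(a+1)$ by Lemma~\ref{lem:volume}.
As $(a+1)d=\tau_1+\tau_0=O(d^2/k)$, the first assertion follows.
The second follows because $\frac8{57}<\frac17$.
\end{proof}

\section{Subvarieties of arbitrary codimension}\label{sec:barth}

When $Y$ has small degree, the criterion of Theorem~\ref{thm:criterion} can fail.
We then aim directly at $K_X$.
The idea is that \eqref{eq:double} forces the class of $X$ in $Y$ to be close to a multiple of $H^c$.

\begin{theorem}\label{thm:barth}
Suppose that one of the following holds:
\begin{enumerate}[label=\textup{(\roman*)},itemsep=1pt,topsep=3pt]
 \item $X\cap\Sing Y$ is finite;
 \item $X$ is a divisor in $Y$.
\end{enumerate}
If $k$ is large, then $K_X-\varepsilon kH$ is big.
In particular, $X$ is of general type.
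\end{theorem}

By Corollary~\ref{cor:initial}, we may assume that $j\ge1$.
By the Morse inequality on $X$, it suffices to prove
\begin{equation}\label{eq:goal}
 A^n\ge\Bigl(\frac kC-C\Bigr)A^{n-1}H.
\end{equation}
We test $X$ against the intersection $Z\subset X$ of $j$ general members of $|A|$.
It is smooth and irreducible of dimension $c$.

\subsection{Uniform estimates}

The subvarieties $Y$ of degree $s$ are the fibres of finitely many families over smooth quasi-projective bases.
By Noetherian induction, we may assume that each family has a simultaneous projective resolution.
We denote its fibres by $\varphi\colon Y'\to Y$, and put $h=\varphi^*H$.
We may also assume the following: each $\varphi$ is an isomorphism over $Y_\reg$; the maps $\varphi$ form a topologically locally trivial family of stratified maps; and there is a relatively ample divisor $L=bh-D$, where $D$ is effective and supported over $\Sing Y$.

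For an $i$-dimensional subvariety $W\subset Y'$ not lying over $\Sing Y$, put $\deg W=h^iW$.
Then $L^iW\le b^i\deg W$.

\begin{lemma}\label{lem:uniform}
In one of these families, let $V\subseteq H^{2n}(Y',\QQ)$ be a local subsystem, and let $q$ be a flat bilinear form on $V$.
There is a constant $C$, depending only on the family and on $q$, such that
\[
 |q([W],[W])|\le C(\deg W)^2
\]
for every $c$-dimensional subvariety $W\subset Y'$ not lying over $\Sing Y$ with $[W]\in V$.
\end{lemma}

\begin{proof}
By semisimplicity of the monodromy \cite[4.2.6]{Del}, $q$ extends to a flat form on $H^{2n}(Y',\QQ)$.
This form is an invariant class in $H^{4c}(Y'\times Y',\QQ)$.
By the global invariant cycle theorem \cite[4.1.1]{Del}, the class comes from a closed form $\Theta$ on a smooth projective compactification of the total space of the family $Y'\times Y'$.
If $\omega$ is a K\"ahler form in an ample class on this compactification, then
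\[
 \Bigl|\int_{W\times W}\Theta\Bigr|\le C\int_{W\times W}\omega^{2c}\le C'(L^cW)^2.\qedhere
\]
\end{proof}

We next control the normal bundle of $Y$ along $X$.
On $U=X\setminus\Sing Y$ it is a quotient of $N$ of rank $j$.
Let $\pi\colon\widetilde X\to X$ be the closure of $U$ in the corresponding Grassmann bundle.
It carries an exact sequence of bundles
\begin{equation}\label{eq:FQ}
 0\longrightarrow F\longrightarrow\pi^*N\longrightarrow Q\longrightarrow0,
 \qquad F|_U=N_{U/Y_\reg}.
\end{equation}
In particular,
\begin{equation}\label{eq:split}
 d^2=c_c(F)\,c_j(Q).
\end{equation}
The bundle $Q$ is globally generated, and $j$ general equations of $Y$ of degree $s$ inject it into $\cO(s)^{\oplus j}$.
So $jsH-c_1(Q)$ is effective.
Chern monomials of a nef bundle are bounded by powers of its first Chern class \cite[Corollary~2.6]{DPS}, and hence
\begin{equation}\label{eq:Qsmall}
 \text{every monomial of degree $n$ in $H$ and the $c_i(Q)$ is $O(d)$.}
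\end{equation}
Let $X'\subset Y'$ be the strict transform of $X$.

\subsection{Finitely many singular points}

\begin{proposition}\label{prop:class}
In case \textup{(i)}, we have $c_c(F)Z=\bigl(d/s+O(\sqrt d)\bigr)\deg Z$.
\end{proposition}

\begin{proof}
The self-intersection formula for $Y_\reg$ in $\PP^{2n}\setminus\Sing Y$ gives
\begin{equation}\label{eq:selfY}
 c_j(N_{Y_\reg/\PP^{2n}})=sH^j.
\end{equation}
Thus $c_j(Q)-sH^j$ is represented by a cycle in finitely many fibres of $\pi$, and it is killed by $c_i(\pi^*N)$ for $i>0$.
Write $c(F)=c(\pi^*N)/c(Q)$ and use \eqref{eq:split} and \eqref{eq:Qsmall}.
We find
\begin{equation}\label{eq:square}
 d^2-s\,c_c(F)H^j=\{c(Q)^{-1}\}_c\bigl(c_j(Q)-sH^j\bigr)=O(d).
\end{equation}

A general hyperplane section $X_1$ of $X$ lies in $Y_\reg$.
By \eqref{eq:selfY}, we have $\varphi^*\varphi_*[X_1]=sh^j[X_1]$, where $\varphi$ is regarded as a map to $\PP^{2n}$.
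In other words,
\begin{equation}\label{eq:primitive}
 d\,h^{n+1}=s\,h^{j+1}[X']\qquad\text{in }H^*(Y',\QQ).
\end{equation}

We now pass to intersection cohomology, for which the hard Lefschetz theorem and the Hodge--Riemann relations hold \cite{Sai,dCM}.
The decomposition theorem gives a projection $p\colon H^*(Y',\QQ)\to\IH^*(Y,\QQ)$.
It is a morphism of Hodge structures and commutes with $H$.
It is also compatible with the natural maps from $H_c^*(Y_\reg,\QQ)$ and to $H^*(Y_\reg,\QQ)$.
Put
\[
 \delta=p[X']-\frac dsH^c\in\IH^{2c}(Y,\QQ).
\]
For a compact $c$-dimensional subvariety $W\subset U$, the pairing of $p[X']$ with $p[W]$ can be computed in $Y_\reg$, so that
\begin{equation}\label{eq:pair}
 \delta\cdot p[W]=c_c(F)W-\frac ds\deg W.
\end{equation}
By \eqref{eq:primitive}, $H^{j+1}\delta=0$.
Since $\dim Y=2c+j$, this says that $\delta$ is primitive.
Taking for $W$ a general linear section of $X$, we deduce from \eqref{eq:square} and \eqref{eq:pair} that
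\[
 \delta^2H^j=c_c(F)H^j-\frac{d^2}s=O(d).
\]

Let $V$ be the image of $H_c^{2n}(Y_\reg,\QQ)$ in $H^{2n}(Y',\QQ)$.
For $v\in V$, write $p(v)=\sum_{i\le c}H^{n-i}v_i$ with $v_i\in\IH^{2i}(Y,\QQ)$ primitive, and put
\[
 q(v,v')=(-1)^cv_cv_c'H^j.
\]
The restriction of $p$ to $V$ is canonical, so $q$ is flat.
The Hodge--Riemann form is definite on real primitive classes of type $(c,c)$.
Since $Z\subset U$, the Cauchy--Schwarz inequality and Lemma~\ref{lem:uniform} give
\[
 (\delta\cdot p[Z])^2\le|\delta^2H^j|\;q([Z],[Z])\le Cd\,(\deg Z)^2.
\]
The proposition now follows from \eqref{eq:pair}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:barth} in case \textup{(i)}]
The bundle $F\otimes\det Q$ is a quotient of $\bigwedge^{j+1}\pi^*N$, and $(\det Q)^{-1}(js)$ is globally generated on $U$.
Hence $E=F(js)|_Z$ is globally generated.

Among the forms of Lemma~\ref{lem:equations}, choose $c$ whose differentials are generically independent on $F$.
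None of them vanishes on $Y$.
So their degrees are at least $k$, and the product of their degrees is at most $Cd$.
Since $Z$ is general, Lemma~\ref{lem:chern} applies to $E$ and gives
\[
 c_i(E)H^{c-i}=O(d/k)\deg Z\qquad(0\le i<c).
\]
Together with Proposition~\ref{prop:class} and $d\ge k$, this shows that
\[
 c_c(E)\ge\frac d{2s}\deg Z
\]
when $k$ is large.
By Lemma~\ref{lem:morse}, $c_1(E)-(k/C)H$ is big on $Z$.
We have $c_1(E)=A+(n+cjs)H-c_1(Q)$ with $c_1(Q)$ nef.
Intersecting with $A^{c-1}$ gives \eqref{eq:goal}.
\end{proof}

\subsection{Divisors}

For divisors, the Hodge index theorem makes a one-sided form of \eqref{eq:square} sufficient, as it does for surfaces in $\PP^4$.
This is why no condition on the singularities is needed.

\begin{proof}[Proof of Theorem~\ref{thm:barth} in case \textup{(ii)}]
Here $c=1$ and $j=n-1$.
By \eqref{eq:split} and \eqref{eq:Qsmall}, we have $d^2=A\,c_j(Q)+O(d)$.

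A general vector field $v$ on $\PP^{2n}$ induces a section of $Q$.
The class $\pi_*c_j(Q)$ is represented by the closure $\Gamma_v$ of its zero scheme in $U$, which is empty or a reduced curve.
Choose a general arc $g_t$ of projective automorphisms with $g_0=1$ and tangent vector $v$.
For small $t\ne0$, the intersection $X\cdot g_t^{-1}Y$ is an effective cycle of class $sH^j$.
If $f_1,\dots,f_j$ are local equations of $Y_\reg$, then the functions $(f_i\circ g_t)/t$ are regular on $U\times\{|t|\ll1\}$, and they define $\Gamma_v$ at $t=0$.
Every component of their zero set has dimension at least $2$, so $\Gamma_v$ lies in the limit of these cycles.
As $A$ is nef, we conclude that
\begin{equation}\label{eq:oneside}
 d^2\le s\,AH^{n-1}+O(d).
\end{equation}

The birational morphism $X'\to X$ is an isomorphism outside a subset of codimension $2$ in $X$.
Let $\Gamma$ be either $Z$ or a general curve section of $X$.
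Then $\Gamma$ lifts to the smooth locus of $X'$.
We have $K_{Y'}\Gamma=O(\deg\Gamma)$, because $CL\pm K_{Y'}$ is nef.
Adjunction therefore gives
\begin{equation}\label{eq:adj}
 X'\cdot\Gamma=A\Gamma+O(\deg\Gamma).
\end{equation}
Put $\delta=[X']-(d/s)h$, so that $\delta h^n=0$.
By \eqref{eq:oneside}, \eqref{eq:adj} and the Hodge index theorem,
\[
 -Cd\le\delta^2h^{n-1}\le0.
\]

Outside a closed subset $\Sigma\subset Y$ of dimension at most $n-2$, the fibres of $\varphi$ have dimension at most $1$, so $\varphi$ is semismall there.
By the decomposition theorem, $R\varphi_*\QQ[n+1]$ is the sum of a semisimple perverse sheaf and a complex supported on $\Sigma$.
The curve $Z$ avoids $\Sigma$, so its class comes from the first summand.
The hard Lefschetz theorem for that summand shows that $[Z]$ lies in $V=h^{n-1}H^2(Y',\QQ)$.
On $V$, consider the flat form
\[
 q(h^{n-1}u,h^{n-1}u')=\frac1s(uh^n)(u'h^n)-uu'h^{n-1}.
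\]
We may write $[Z]=h^{n-1}u$ with $u$ real of type $(1,1)$.
The Hodge index theorem and Lemma~\ref{lem:uniform} then give
\[
 (\delta\cdot Z)^2\le|\delta^2h^{n-1}|\;q([Z],[Z])\le Cd\,(\deg Z)^2.
\]
By \eqref{eq:adj}, we obtain $A^n\ge(d/s-C\sqrt d)A^{n-1}H$.
Since $d\ge k$, this implies \eqref{eq:goal}.
\end{proof}

\begin{example}
Theorem~\ref{thm:barth} fails in $\PP^{2n+1}$, even for smooth $Y$.
Let $Y=\PP^1\times\PP^n$ in its Segre embedding.
A general divisor $X$ of bidegree $(k,1)$ is smooth and rational, and $k(X,Y)=k$.
Moreover, the linear growth in the theorem is optimal: an intersection of $c$ general hypersurfaces of degree $k$ in a smooth $Y$ has canonical class $K_Y|_X+ckH$.
\end{example}

\section{Threefolds in \texorpdfstring{$\PP^6$}{P6}}

A variety strictly between a threefold and $\PP^6$ is either a hypersurface or a fourfold.
The last two sections treat both possibilities.

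\begin{theorem}\label{thm:P6}
There is an integer $d_0$ with the following property.
Let $X\subset\PP^6$ be a smooth threefold of degree $d>d_0$ that is not of general type.
Then $X$ lies on a unique irreducible hypersurface $Y$ of degree at most $18$, and one of the following holds:
\begin{enumerate}[label=\textup{(\roman*)},itemsep=1pt,topsep=3pt]
 \item $\dim(X\cap\Sing Y)=1$ and $\deg Y\le7$;
 \item $\dim(X\cap\Sing Y)=2$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:initial}, $X$ lies on an irreducible hypersurface $Y$ of degree $s\le s_0=s_0(3)$.
Choose $k_0>\max\{18,s_0\}$ such that every $k\ge k_0$ is large in the sense of Theorems~\ref{thm:hyp}, \ref{thm:nineteen} and~\ref{thm:barth} for all degrees up to $s_0$.

Suppose that $k(X,Y)<k_0$.
Then $X$ lies on a fourfold $Y_1$ of degree at most $s_0k_0$.
By Theorem~\ref{thm:barth}(ii), $k(X,Y_1)$ is at most an absolute constant $k_1$.
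So $X$ is a component of the intersection of $Y_1$ with a hypersurface of degree at most $k_1$, and $d\le s_0k_0k_1$.
We take $d_0=s_0k_0k_1$.

If $d>d_0$, then $k(X,Y)\ge k_0$.
Hence every form of degree at most $18$ that vanishes on $X$ also vanishes on $Y$, and $X\not\subseteq\Sing Y$.
Theorem~\ref{thm:nineteen} gives $s\le18$.
By Theorem~\ref{thm:barth}(i), $X\cap\Sing Y$ is infinite.
If it has dimension $1$, then Theorem~\ref{thm:hyp} gives $s\le7$.
\end{proof}

\begin{corollary}
The smooth threefolds in $\PP^6$ that are not of general type and lie on no hypersurface of degree $18$ form finitely many families.
\end{corollary}

\begin{remark}\label{rem:open}
We know no unbounded sequence of smooth threefolds, not of general type, in either case of Theorem~\ref{thm:P6}.
The proof of Proposition~\ref{prop:class} stops at \eqref{eq:primitive}.
When $X\cap\Sing Y$ has positive dimension, every hyperplane section of $X$ meets $\Sing Y$, and $\delta$ need not be primitive.
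Its two Lefschetz components then contribute to $\delta^2H$ with opposite signs, so a bound for this number no longer bounds $\delta$.
\end{remark}

\end{document}
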